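\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

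\title[Orders of Johnson and Ceresa classes of Hurwitz curves]{The orders of the Johnson and Ceresa classes of congruence Hurwitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be the Fricke--Macbeath curve and $Y$ its quotient by an involution. Bisogno, Li, Litt and Srinivasan proved that the Johnson and Ceresa classes of these two curves are torsion. We show that their orders, taken over all primes $\ell$, are exactly $36$ and $18$. The Ceresa cycle of $Y$ has order $18$ in the Chow group for a suitable base point, and order $3$ modulo algebraic equivalence. We also prove that every other congruence Hurwitz curve, and in particular every other Hurwitz curve with group $\PSL_2(q)$, has Ceresa cycle of infinite order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge3$. A divisor class $e$ of degree one determines a copy $X_e=\{x-e\}$ of $X$ in its Jacobian, and with it the Ceresa cycle
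$$Z_e=X_e-(-1)_*X_e\in\CH_1(\Jac(X)).$$
For a prime $\ell$, Hain and Matsumoto \cite{HM} extract from the $\ell$-adic Abel--Jacobi image of $Z_e$ a Galois cohomology class $\nu_\ell(X)$ which does not depend on $e$. Bisogno, Li, Litt and Srinivasan \cite{BLLS} construct a canonical half of it, the Johnson class $J_\ell(X)$.

The main theorem of \cite{BLLS} concerns the Fricke--Macbeath curve $C$, which is the Hurwitz curve of genus $7$ with group $\PSL_2(8)$, and its genus $3$ quotient $Y$ by an involution. Neither curve is hyperelliptic, and yet both have torsion Johnson class. For $C$, the argument bounds the order by $504$. Qiu and Zhang \cite{QZ} then proved that the Ceresa cycles themselves are torsion.

These results leave two questions. What are the orders of the classes, and could they be zero? And is there another Hurwitz curve with the same property? Our first theorem answers the first question.

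\begin{thm}[Section \ref{sec:FM}]\label{thm:order}
\leavevmode
\begin{enumerate}
\item Let $X$ be a curve over a finitely generated field of characteristic zero which is geometrically isomorphic to $C$ or to $Y$. The orders of its classes are as follows.
$$\begin{array}{c|ccc}
&\ell=2&\ell=3&\ell\ge5\\ \hline
J_\ell(X)&4&9&1\\
\nu_\ell(X)&2&9&1
\end{array}$$
\item Over $\CC$, the Ceresa cycle $Z_e$ of $Y$ has order exactly $18$ for some $e$, and for every $e$ its order is infinite or divisible by $18$. Modulo algebraic equivalence, its order is exactly $3$.
\end{enumerate}
\end{thm}

As to the second question, Qiu and Zhang suggest in \cite[\S1.3]{QZ} that $C$ may be the only Hurwitz curve with torsion Ceresa cycle. Their evidence is that their sufficient condition for torsion fails for the other Hurwitz curves with group $\PSL_2(q)$. All these curves are \emph{congruence} Hurwitz curves, meaning that they are uniformized by congruence subgroups of the $(2,3,7)$ triangle group \cite{Mac69,Dz}. We prove the suggestion for that whole class.

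\begin{thm}[Section \ref{sec:Hurwitz}]\label{thm:unique}
The Fricke--Macbeath curve is the only congruence Hurwitz curve for which $Z_e$ is torsion for some $e$.

Moreover, let $X$ be a Hurwitz curve with group $\PSL_2(q)$, defined over a number field. If $q>13$, then $J_\ell(X)$ and $\nu_\ell(X)$ have infinite order for every $\ell$. If $q=13$, they have infinite order for $\ell=3$.
\end{thm}

The case of the Klein quartic, $q=7$, was already known, and we quote it from Laga and Shnidman \cite[\S1.3]{LS}. Our proof depends on the arithmetic of Shimura curves, and it does not settle the question for general non-congruence Hurwitz curves.

\begin{remark}
Clemens asked whether a genus $3$ curve with algebraically trivial Ceresa cycle must be hyperelliptic, and $Y$ was proposed in \cite{BLLS} as a possible counterexample. With rational coefficients it is one by \cite{QZ}, the first such example being due to Beauville and Schoen \cite{BS}. Theorem \ref{thm:order} shows that with integer coefficients it is not.
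\end{remark}

\begin{remark}
Shnidman and Sweeting \cite{SS} have recently bounded the orders of certain torsion modified diagonal cycles from below, using the dual graphs of semistable reductions. Their invariants vanish for $C$ and $Y$, whose Jacobians have potentially good reduction everywhere.
\end{remark}

\begin{remark}
We detect Ceresa classes through the points which they cut out on the Jacobian. These are the Chow--Heegner points of \cite{DRS}, called shadows by Ellenberg, Logan and Srinivasan \cite{ELS}. They were applied to modular curves in \cite{KLQY,LR}. For $q=13$ we follow the strategy of Bloch \cite{Bl84} and of \cite{ELS}, in which one prime bounds the torsion and a second prime shows that the class is not zero.
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:classes} collects the general facts that we need about Ceresa classes and their shadows. Section \ref{sec:FM} proves Theorem \ref{thm:order}: the odd part of the order comes from a computation in a $7$-dimensional representation, and the even part from a supersingular prime and a shadow. Section \ref{sec:Hurwitz} proves Theorem \ref{thm:unique} by reduction modulo $7$ and, in genus $14$, also modulo $2$.

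\section{Ceresa classes and their shadows}\label{sec:classes}

\subsection{The $\ell$-adic classes}
Let $X$ be defined over a finitely generated field $K$ of characteristic zero. Put $H=T_\ell\Jac(X)$, let $\omega\in\wedge^2H(-1)$ be dual to the cup product, and set
$$M=\wedge^3H(-1)/(H\wedge\omega),\qquad A=\Hom(H,H^{\otimes2}/\omega)/H.$$
If $e$ is defined over $K$, then $Z_e$ has an Abel--Jacobi class $\mu_{\ell,e}\in H^1(K,\wedge^3H(-1))$, whose image in $H^1(K,M)$ is $\nu_\ell(X)$. The Johnson class lies in $H^1(K,A)$. Antisymmetrization and the duality $H(-1)\cong H^\vee$ give a map $M\to A$, and by \cite[\S2.3.1]{BLLS} this map sends $\nu_\ell(X)$ to $2J_\ell(X)$. Whether these classes are torsion is unaffected by finitely generated extensions of $K$.

\begin{lemma}\label{lem:tors}
The map $H^1(K,M)\to H^1(K,A)$ is injective on torsion. The order of a torsion class in either group is preserved by finitely generated extensions of $K$. If some Galois element acts on $H$ as a scalar $c$, then $c-1$ kills the torsion of $H^1(K,A)$.
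\end{lemma}

\begin{proof}
The maps $H\to\wedge^3H(-1)\to\Hom(H,H^{\otimes2}/\omega)$ are injective modulo $\ell$. For the second map, this holds because a non-zero tensor $u\otimes\omega$ is never alternating. Thus $M$ and $A$ are free $\Z_\ell$-modules, and $M$ is saturated in $A$. Both have weight $-1$, so neither has Galois invariants. Therefore
$$H^1(K,A)_{\rm tors}=H^0(K,A\otimes\Q_\ell/\Z_\ell),$$
and likewise for $M$. An element acting on $H$ as $c$ acts on $A$ as $c$. All three statements follow.
\end{proof}

Rationally, $M$ is a direct summand of $A$ as a representation of the symplectic similitude group. So $\nu_\ell(X)$ is torsion exactly when $J_\ell(X)$ is.

\subsection{The complex classes}
Let $X$ be a complex curve and $\Lambda=\Lambda_X=H^1(X,\Z)$. The cup product gives a surjective contraction $\kappa\colon\wedge^3\Lambda\to\Lambda$, whose kernel consists of the \emph{primitive} classes. Integration over a chain bounding $Z_e$ defines the Abel--Jacobi image
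$$\mu_e\in\Hom(\wedge^3\Lambda,\R/\Z).$$
For $u\in\Jac(X)=\Hom(\Lambda,\R/\Z)$ we have $\mu_{e+u}-\mu_e=\pm2u\circ\kappa$. Hence the restriction $\nu_X$ of $\mu_e$ to $\ker\kappa$ is independent of $e$ and invariant under $\Aut(X)$. Since $\Jac(X)$ is divisible, the same formula gives for each $n\ge1$ an $\Aut(X)$-equivariant bijection
\begin{equation}\label{eq:lifts}
\Pic^{2n}(X)\longrightarrow\{\text{extensions of }n\nu_X\text{ to }\wedge^3\Lambda\},\qquad 2ne\longmapsto n\mu_e.
\end{equation}
In particular, $n\nu_X=0$ if and only if $n\mu_e=0$ for some $e$.

We use two known results.

\smallskip\noindent
(A) \emph{Torsion cycles} (\cite[\S3]{Bl79}, \cite[\S1]{CTSS}). For a homologically trivial cycle which is torsion in the Chow group, the complex Abel--Jacobi image agrees up to sign with Bloch's invariant in \'etale cohomology with $\Q/\Z$-coefficients. The $\ell$-adic Abel--Jacobi class is, up to sign, the coboundary of this invariant. In codimension $2$, the invariant is injective on torsion cycles. By the proof of Lemma \ref{lem:tors}, it follows that if some $Z_e$ is torsion, then the order of $\nu_\ell(X)$ is the $\ell$-part of the order of $\nu_X$.

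\smallskip\noindent
(B) \emph{Harmonic volume} (\cite{Ha}, see also \cite{Pu}). On the kernel of the three contractions $\Lambda^{\otimes3}\to\Lambda$ there is an $\Aut(X)$-invariant homomorphism $I_X$ to $\R/\Z$, such that $2I_X$ is the pullback of $\nu_X$ from $\wedge^3\Lambda$. It is the restriction of the homomorphism
$$\Big(\sum a_i\otimes b_i\Big)\otimes c\longmapsto\int_\gamma\Big(\sum a_ib_i+\eta\Big).$$
Here $a_i,b_i$ are harmonic forms with $\int_X\sum a_i\wedge b_i=0$, the integral is iterated, $\gamma$ is a based loop dual to $c$, and $\eta$ is coexact with $d\eta=-\sum a_i\wedge b_i$. This formula shows that $I_X\circ\pi^*=\deg(\pi)I_{X'}$ for a covering $\pi\colon X\to X'$.

\subsection{Shadows}
For a correspondence $T$ on $X$, let $\Fix(T)\in\Pic(X)$ be its restriction to the diagonal, and let $\tr(T)$ be its trace on $H^1$. Define points of $\Jac(X)$ by
$$a_e=K_X-(2g-2)e,\qquad b_e(T)=2\big(\Fix(T)-T_*e-T^*e+\tr(T)e\big).$$

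\begin{lemma}\label{lem:shadow}
\leavevmode
\begin{enumerate}
\item Over $\CC$, if $n\mu_e=0$, then $na_e=nb_e(T)=0$.
\item Let $k$ be a number field, or a finite field of characteristic different from $\ell$, over which $X$, $e$ and $T$ are defined. If $n\mu_{\ell,e}=0$, then $nb_e(T)=0$ in $\Jac(X)(k)\otimes\Z_\ell$.
\item Over a number field, suppose that $a_e=0$ and that $X$ has a rational theta characteristic. If $n\nu_\ell(X)=0$, then $(g-1)n\mu_{\ell,e}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a symmetric line bundle on $\Jac(X)$, and let $d\in\Pic(X)$ be its restriction to $X_e$. The zero-cycle $Z_e\cdot D$ sums to the point $2(d-\deg(d)e)$. By functoriality of Abel--Jacobi maps, this point is the contraction of $\mu_e$ with $c_1(D)$, and its Kummer class is the contraction of $\mu_{\ell,e}$ with $c_1(D)$.

For the theta divisor attached to a theta characteristic $\vartheta$, we have $d=\vartheta+e$, and the point is $a_e$. Next take $D=(T_*,1)^*\mathcal P$, where the Poincar\'e bundle $\mathcal P$ restricts to the class $u$ on $\{u\}\times X_e$. By the seesaw principle, the pullback of $\mathcal P$ along $(x,y)\mapsto(T_*(x-e),y-e)$ is $T-X\times T_*e-T^*e\times X$. So $d=\Fix(T)-T_*e-T^*e$. This has degree $-\tr(T)$, and the point is $b_e(T)$. This proves (1), and (2) follows because the Kummer map is injective on $\Jac(X)(k)\otimes\Z_\ell$.

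In (3), write $n\mu_{\ell,e}=u\wedge\omega$ with $u\in H^1(k,H)$. Contracting with the theta divisor gives $(g-1)u=0$.
\end{proof}

\section{The Fricke--Macbeath curve and its quotient}\label{sec:FM}

Let $G=\Aut(C)=\SL_2(\F_8)$. Write
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P=\{n(b):b\in\F_8\}.$$
All involutions of $G$ are conjugate, so we may take $\iota=n(1)$ and $\pi\colon C\to Y=C/\iota$. By \cite[\S1.3 and \S2.3]{QZ}, the cycle $Z_e$ on either curve is torsion whenever $a_e$ is torsion. Thus $\nu_C$ and $\nu_Y$ have finite order, and (A) applies. Since $\pi_*Z_e=2Z_{\pi_*e}$, we have
\begin{equation}\label{eq:push}
\nu_C\circ\pi^*=2\nu_Y.
\end{equation}

\subsection{The action of $G$}
By \cite[\S3.3]{BLLS}, $H^1(C,\CC)$ is the sum of two copies of an irreducible representation $\rho$. Its character takes the values $7,-1,-2,0,1$ on elements of order $1,2,3,7,9$. Fix $\alpha\in\F_8$ with $\alpha^3=\alpha+1$, and let $\psi(x)=(-1)^{\operatorname{Tr}x}$. Indices will be taken modulo $7$. We have $\psi(\alpha^i)=1$ exactly when $i\in\{1,2,4\}$.

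The following is the classical Kirillov model of $\rho$, written out in this case.

\begin{lemma}\label{lem:rep}
The representation $\rho$ has a basis $e_0,\dots,e_6$, on which the diagonal subgroup acts by translating indices, such that
$$n(b)e_i=\psi(\alpha^ib)e_i,\qquad we_i=\tfrac12u_{-i},\quad\text{where }u_k=e_k-e_{k+1}-e_{k+2}-e_{k+4}.$$
\end{lemma}

\begin{proof}
Each non-trivial character of $P$ occurs once in $\rho$, and the diagonal subgroup permutes these characters simply transitively. Take for the $e_i$ the orbit of an eigenvector. As $w$ inverts the diagonal subgroup, $we_i=\sum_jc_{i+j}e_j$ for some scalars $c_k$. The trace of $wn(b)$ is then $\sum_ic_{2i}\psi(\alpha^ib)$. The element $wn(b)$ has order $2$ for $b=0$, order $3$ for $b=1$, order $9$ for $b=\alpha,\alpha^2,\alpha^4$, and order $7$ otherwise. Fourier inversion gives
$$8c_{2i}=-1-2\psi(\alpha^i)+\psi(\alpha^{i+1})+\psi(\alpha^{i+2})+\psi(\alpha^{i+4}).$$
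Hence $c_0=\frac12$, $c_1=c_2=c_4=-\frac12$ and $c_3=c_5=c_6=0$.
\end{proof}

Let $V$ be the $\Z[1/2]$-span of the $e_i$, with the invariant form for which they are orthonormal. Decomposing under $P$, we obtain
$$\Lambda_C[1/2]=V\otimes W,\qquad \pi^*\Lambda_Y[1/2]=U\otimes W,\quad U=\langle e_1,e_2,e_4\rangle.$$
Here $W$ is a unimodular symplectic $\Z[1/2]$-module of rank $2$ with trivial $G$-action, and the cup product is the tensor product of the two forms. We abbreviate $x\otimes v$ to $xv$.

\begin{lemma}\label{lem:12}
Every $G$-invariant class in $\Pic(C)$ has degree divisible by $12$.
\end{lemma}

\begin{proof}
The Schur multiplier $H^2(G,\CC^\times)$ is trivial \cite{Atlas}. So an invariant line bundle can be linearized, and by Hilbert's Theorem 90 it is represented by an invariant divisor. The orbits of $G$ on $C$ have $504$, $252$, $168$ or $72$ points.
\end{proof}

\subsection{The odd part}
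Let $\Sigma\subset\wedge^3\Lambda_Y$ be the lattice of integral classes in the rational span of the lines $\wedge^3(Uv)$, for $v\in W$. Its elements are primitive. Under the identification $e_1W\wedge e_2W\wedge e_4W=W^{\otimes3}$, the module $\Sigma[1/2]$ consists of the symmetric tensors.

\begin{prop}\label{prop:odd}
The odd parts of $\nu_C$ and $\nu_Y$ have order $9$. The odd part of $\nu_Y|_\Sigma$ has order $3$.
\end{prop}

\begin{proof}
Extend the odd part $\nu'$ of $\nu_C$ to a homomorphism $\mu'$ of odd order on $\wedge^3(V\otimes W)$. By averaging, we may take $\mu'$ to be $P$-invariant. It is then unique, because $V$ contains no trivial character of $P$. So it is also invariant under the diagonal subgroup.

For $v,v'\in W$, put
$$t(x,y;z)=\mu'(xv\wedge yv\wedge zv'),$$
which is alternating in $x,y\in V$. As $v$ and $v'$ run independently through a basis of $W$, these forms determine $\mu'$. By $P$-invariance, $t(e_i,e_j;e_k)=0$ unless $\alpha^i+\alpha^j+\alpha^k=0$, that is, unless $\{i,j,k\}$ is a translate of $\{1,2,4\}$. Thus $t$ is determined by the three values
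$$m_d=t(e_i,e_{i+d};e_{i+3d}),\qquad d=1,2,4,$$
which do not depend on $i$. Expanding, we find that the values of $t(u_0,u_1;e_k)$ for $k=0,\dots,6$ are
$$m_1+m_2,\quad m_4-m_2,\quad -m_4,\quad m_1-m_4,\quad 2m_1+m_2,\quad m_1,\quad m_4-m_1-m_2.$$
Consequently
\begin{equation}\label{eq:t}
t(u_0,u_1;u_2)=-(2m_1+m_4),\qquad t(u_0,u_1;u_0)=m_2-m_1.
\end{equation}

The class $e_0v\wedge e_6v\wedge e_5v'$ is primitive, and $\nu'$ is $w$-invariant. Hence $t(u_0,u_1;u_2)=8t(e_0,e_6;e_5)=0$, and so $m_4=-2m_1$. Doubling all indices sends $u_k$ to $u_{2k}$ and $m_d$ to $m_{2d}$, so the same computation gives $m_1=-2m_2$ and $m_2=-2m_4$. Therefore
\begin{equation}\label{eq:m}
m_2=4m_1,\qquad m_4=-2m_1,\qquad 9m_1=0.
\end{equation}
In particular $9\mu'=0$.

We claim that $m_1$ has order $9$ for some basis $v,v'$ of $W$. Suppose instead that $3m_1=0$ for every basis. The homomorphism $\mu'\circ w-\mu'$ factors through $\kappa$. By \eqref{eq:t}, \eqref{eq:m} and translation of indices, its value on $e_iv\wedge e_{i-1}v\wedge e_iv'$ is $3m_1/8=0$. The contraction of this class is a unit times $e_{i-1}v$, and such vectors span $V\otimes W$. So $\mu'$ is invariant under $w$, and hence under $G$. Choose $k$ with $2^k\nu_C=2^k\nu'$. By \eqref{eq:lifts}, $2^k\mu'$ corresponds to a $G$-invariant divisor class of degree $2^{k+1}$. This contradicts Lemma \ref{lem:12} and proves the claim.

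Now $m_1$ is the value of $\nu'$ on the primitive class $e_1v\wedge e_2v\wedge e_4v'$, which comes from $Y$. With \eqref{eq:push}, this gives the first statement.

The symmetric tensors are spanned by those of the forms $v^{\otimes3}$ and $v\otimes v\otimes v'+v'\otimes v\otimes v+v\otimes v'\otimes v$. On the second kind, $\nu'$ takes the value $m_1+m_2+m_4=3m_1$, which can have order $3$. On the first kind it takes the value $m_1$ for $v'=v$. In that case $t$ is alternating, so $m_1=m_2$ and $3m_1=0$. This gives the second statement.
\end{proof}

\subsection{The prime $2$}
We recall Macbeath's model of $C$; see \cite{Mac65,TV}. The curve $C/P$ is a projective line with seven branch points, one for each involution in $P$, and the diagonal subgroup permutes them cyclically. For a suitable primitive seventh root of unity $\zeta$, we may place the branch point of $n(\alpha^i)$ at $x=\zeta^{-i}$. The function field of $C$ is then generated over $\CC(x)$ by the square roots of the seven polynomials $f(\zeta^kx)$, where
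$$f(x)=(1-x)(1-\zeta^3x)(1-\zeta^5x)(1-\zeta^6x).$$
The product of two of these polynomials is a third one times a square in $\Q(\zeta)[x]$. So the same equations define models of $C$ and $Y$ over $\Q(\zeta)$. Their Jacobians are isogenous over this field to $E^7$ and $E^3$, where $E$ is the curve $y^2=f(x)$. The roots of $f$ have the same cross-ratio as $\infty$ and the three numbers $\zeta^k+\zeta^{-k}$. Hence $E$ is a twist of $y^2=x^3+x^2-2x-1$, and $j(E)=1792$. This is not one of the thirteen rational CM invariants.

From now on, fix $\sigma\in G$ of order $9$ with $\iota\sigma\iota=\sigma^{-1}$. Let $T$ be the image in $Y\times Y$ of the graph of $\sigma$, as a cycle. Then $T_*=T^*$ and $\pi^*T_*=(\sigma+\sigma^{-1})\pi^*$.

\begin{prop}\label{prop:two}
The $2$-primary parts of $\nu_C$ and $\nu_Y$ have order $2$.
\end{prop}

\begin{proof}
\emph{The upper bound.} Modulo $251$ we have $1792\equiv54000=j(\sqrt{-3})$, and $251$ is inert in $\Q(\sqrt{-3})$. So $E$ has supersingular reduction at a prime of $\Q(\zeta)$ above $251$. The residue field is $\F_{251^2}$. Since $j\not\equiv0,1728$, the reduction is at most a quadratic twist of a supersingular curve defined over $\F_{251}$. Frobenius therefore acts on the Tate modules of $E$, $\Jac(C)$ and $\Jac(Y)$ as the scalar $\pm251$. Neither $250$ nor $252$ is divisible by $8$, so Lemma \ref{lem:tors} gives $4J_2=0$, and hence $2\nu_2=0$, for both curves. Now apply (A).

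\emph{The lower bound for $C$.} If $n\nu_C=0$, then \eqref{eq:lifts} gives an invariant class of degree $2n$. By Lemma \ref{lem:12}, $n$ is even.

\emph{The lower bound for $Y$.} Suppose that $\nu_Y$ has odd order, and choose $e$ such that $\mu_e$ has odd order. We tensor all Picard groups with $\Z_{(2)}$. The trace of $T$ is the trace of $\sigma+\iota\sigma$ on $H^1(C)$, which is $2-2=0$. As $\sigma$ has no fixed points, $\Fix(T)=\pi_*\Fix(\iota\sigma)$. Lemma \ref{lem:shadow}(1) gives $4e=K_Y$ and
\begin{equation}\label{eq:sh}
2\pi_*\Fix(\iota\sigma)=T_*K_Y.
\end{equation}

For any involution $\tau$, the divisor $2\Fix(\tau)$ is a fibre of the quotient of $C$ by the Sylow $2$-subgroup containing $\tau$. By Riemann--Hurwitz, three such fibres are equivalent to $2K_C$. So $2\Fix(\tau)=h$, where $h=\frac23K_C$ is $G$-invariant. We also have $\pi^*K_Y=K_C-\Fix(\iota)$. Pulling back \eqref{eq:sh}, we get
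$$(\sigma+\sigma^{-1})\epsilon=0,\qquad\text{where }\epsilon=K_C-h-\Fix(\iota).$$
Thus $\sigma^4$ fixes $\epsilon$, and hence so does $\sigma$. The group $P$ fixes $\epsilon$ too. The subgroup generated by $P$ and $\sigma$ has index at most $7$, so it is all of $G$.

It follows that $\Fix(\iota)$ is $G$-invariant in $\Pic(C)\otimes\Z_{(2)}$. For another involution $\tau\in P$, the $2$-torsion class $\Fix(\iota)-\Fix(\tau)$ is therefore zero in $\Pic(C)$. So $C\to C/P$ has a quadratic subcover with only two branch points. This is a contradiction, since every quadratic subcover has four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(1)]
By Propositions \ref{prop:odd} and \ref{prop:two}, $\nu_C$ and $\nu_Y$ have order $18$. By (A) and Lemma \ref{lem:tors}, this gives the order of $\nu_\ell(X)$ for every model, and $2J_\ell(X)$ has the same order. For odd $\ell$, this is the order of $J_\ell(X)$. For $\ell=2$, the class $2J_2(X)$ has order $2$, so $J_2(X)$ has order $4$.
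\end{proof}

\subsection{Rational and algebraic equivalence}
The second part of Theorem \ref{thm:order} needs two more lemmas.

\begin{lemma}\label{lem:Sigma}
The restriction $\nu_Y|_\Sigma$ has order $3$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:odd}, it suffices to show that the order is a power of $3$. Let $R=\Z[\zeta_9,1/3]$. The eigenvalues of $\sigma$ on $\rho$ are $1$ and the six primitive ninth roots of unity. So the self-adjoint operator $T_*$ has eigenvalues $\zeta_9^k+\zeta_9^{-k}$ on $U$, for $k=1,2,4$. Their differences are units in $R$. We obtain an orthogonal decomposition
$$\Lambda_Y\otimes R=L_1\oplus L_2\oplus L_4,\qquad\text{with }\Sigma\subset L_1\wedge L_2\wedge L_4,$$
in which $\pi^*L_k$ lies in the sum of the $\zeta_9^{\pm k}$-eigenspaces of $\sigma$.

Let $N=\sum_{i=0}^8\sigma^i$, acting diagonally on $\Lambda_C^{\otimes3}$. Let $S\subset\Lambda_Y^{\otimes3}$ be the common kernel of $N\pi^*$ and the three contractions. No sum $\pm1\pm2\pm4$ is divisible by $9$, so $S\otimes R$ contains $L_1\otimes L_2\otimes L_4$. As $R$ is faithfully flat over $\Z[1/3]$, the image of $S$ in $\wedge^3\Lambda_Y$ contains $3^r\Sigma$ for some $r$. For $s\in S$ with image $\bar s$, (B) gives
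$$9\nu_Y(\bar s)=18I_Y(s)=9I_C(\pi^*s)=I_C(N\pi^*s)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:alg}
A torsion class in $\CH_1(\Jac(Y))$ is algebraically trivial if and only if its Abel--Jacobi image vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Since $E$ has no complex multiplication, $\Sigma_\Q\cong\Sym^3H^1(E,\Q)$ is an irreducible Hodge structure with non-zero $(3,0)$-part. A family of $1$-cycles over a curve $B$ induces a morphism $H^3(\Jac(Y))\to H^1(B)(-1)$, which must kill $\Sigma$. This proves necessity.

Conversely, let $\Sigma^\perp$ be the annihilator of $\Sigma$ in $\Hom(\wedge^3\Lambda_Y,\R/\Z)$. As $\Sigma$ is saturated, this is a connected torus of real dimension $20-4=16$. Intersection of divisors defines a homomorphism
$$\NS(\Jac(Y))\otimes\Pic^0(\Jac(Y))\longrightarrow\CH_1(\Jac(Y))$$
from an abelian variety to the algebraically trivial classes. Its Abel--Jacobi image is a subtorus of $\Sigma^\perp$, whose dimension is the rank of the cup product $\NS\otimes H^1\to H^3$. Rationally we have $\NS=\Sym^2U\otimes\wedge^2W$, and $H^3$ is the sum of $\Sigma_\Q$ and an irreducible $16$-dimensional representation of $\GL(U)\times\GL(W)$. The cup product is non-zero and equivariant, and its image lies in the second summand. So the rank is $16$.

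The abelian variety therefore maps onto $\Sigma^\perp$, and its torsion maps onto the torsion of $\Sigma^\perp$. Thus a torsion class with image in $\Sigma^\perp$ has the same image as an algebraically trivial torsion class. The two classes have codimension $2$, so they are equal by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(2)]
If $nZ_e=0$, then $n\nu_Y=0$, so $18$ divides $n$. By \eqref{eq:lifts}, we can choose $e$ with $18\mu_e=0$. Then $a_e$ is torsion by Lemma \ref{lem:shadow}(1), so $Z_e$ is torsion. By (A), its order is that of $\mu_e$, namely $18$. By Lemmas \ref{lem:Sigma} and \ref{lem:alg}, its order modulo algebraic equivalence is $3$.
\end{proof}

\section{The other congruence Hurwitz curves}\label{sec:Hurwitz}

\subsection{Hurwitz curves as Shimura curves}
Let $F=\Q(\cos(2\pi/7))$. This field has narrow class number one, and its totally positive units are squares. Let $B$ be the quaternion algebra over $F$ ramified at two real places and nowhere else, and let $\OO$ be a maximal order. The $(2,3,7)$ triangle group is $\Delta=\OO^1/\{\pm1\}$ \cite{Sh}. A Hurwitz curve is the quotient of the upper half-plane by a proper normal subgroup $\Gamma\subset\Delta$ of finite index. It is a congruence curve if $\OO^1\to\Delta/\Gamma$ factors through one of the surjections $\OO^1\to\SL_2(\OO_F/\fn)$.

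For an ideal $\fn$, put $\widetilde G=\PGL_2(\OO_F/\fn)$. Let $G$ now denote the image of $\Delta\to\widetilde G$, and let $X(\fn)$ be the curve uniformized by its kernel. The Hurwitz curves with group $\PSL_2(q)$ are exactly the curves $X(\fp)$ with $\fp$ a prime of norm $q$ \cite{Mac69,Dz}. The possible norms are $7$, $8$, $13$, and certain odd prime powers $q\ge27$.

For a subgroup $N\subset\widetilde G$, let $\mathcal U_N\subset\widehat B^\times$ be generated by $\widehat F^\times$ and the preimage of $N$ in $\widehat\OO^\times$. Let $S_N$ be the canonical model over $F$ of
$$B^\times\backslash\big((\CC\setminus\R)\times\widehat B^\times/\mathcal U_N\big).$$
We use the following facts; see \cite{Ca} and \cite[\S1]{Ne}. In them, $\lambda\nmid\fn$ is a prime with totally positive generator $\varpi$.
\begin{enumerate}
\item[(S1)] The group $\widetilde G$ acts on $S_1$ over $F$, with $S_N=S_1/N$. The curve $S_{\widetilde G}$ has genus zero. Each geometric component of $S_1$ is a copy of $X(\fn)$, with stabilizer $G$.
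\item[(S2)] The geometric components of $S_1$ form a torsor under $(\OO_F/\fn)^\times$ modulo squares. The group $\widetilde G$ acts on them by the determinant, and Frobenius at $\lambda$ acts by $\varpi$.
\item[(S3)] The curve $S_N$ has a smooth proper model at $\lambda$. The Hecke correspondence $T_\lambda$ reduces to the sum of the graph of Frobenius and its transpose.
\end{enumerate}

\subsection{Fixed points of order $7$}

\begin{prop}\label{prop:large}
Let $\fn$ be a prime of norm $q\ge27$, or let $\fn=(4)$. Then $\nu_\ell(X(\fn))$ has infinite order for every $\ell$.
\end{prop}

\begin{proof}
Write $X=X(\fn)$. Choose $\zeta\in\OO^1$ of order $7$, with fixed point $z$ in the upper half-plane. Let $\sigma\in G$ be its image, and let $N$ be the normalizer of $\langle\sigma\rangle$ in $\widetilde G$. This contains the image of the unit group of the \'etale algebra $(\OO_F/\fn)[\zeta]$, on which the determinant is surjective. So $S_N=X/(N\cap G)$ is geometrically connected. The fixed points of $\sigma$ on $S_1$ lie over the branch point of order $7$ and form a single $N$-orbit. Their image is therefore a rational point $x_0=[z,1]\in S_N(F)$.

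Suppose that $\nu_\ell(X)$ is torsion. We show that $S_N$ has genus zero, and then that it does not.

\emph{A torsion point.} By Lemma \ref{lem:shadow}(2), (3) and the Mordell--Weil theorem, $\Fix(\sigma)$ is a multiple of $K_X$ in $\Pic(X)\otimes\Q$. By Riemann--Hurwitz, $K_X$ is a multiple of a fibre of $X\to S_{\widetilde G}$. Pushing forward, we see that $x_0$ is a multiple of a fibre of $S_N\to S_{\widetilde G}$. Let $\lambda$ be the prime above $7$. Since $T_\lambda$ commutes with pullback from $S_{\widetilde G}$, we get
\begin{equation}\label{eq:eis}
T_\lambda x_0=8x_0\quad\text{in }\Pic(S_N)\otimes\Q.
\end{equation}

As a divisor, $T_\lambda x_0=\sum[z,h]$, where $h\in B_\lambda^\times$ runs through representatives of the eight sublattices of index $7$ in $\OO_{F,\lambda}^2$. The reduced norm of $1-\zeta$ generates $\lambda$. So $\zeta$ is a non-trivial unipotent element modulo $\lambda$: it fixes one of the eight sublattices and permutes the other seven cyclically. The fixed one is given by $h=(1-\zeta)_\lambda$. Away from $\lambda$, both $\zeta$ and $1-\zeta$ lie in $\mathcal U_N$, and both fix $z$. Hence the fixed sublattice gives $x_0$, and the other seven all give the same point $x_1$:
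$$T_\lambda x_0=x_0+7x_1.$$
In particular $x_1\in S_N(F)$. We have $x_1\ne x_0$, since $[z,h]=[z,1]$ forces $h\in F(\zeta)^\times\mathcal U_N$, and then $\zeta$ fixes the lattice of $h$. By \eqref{eq:eis}, the class $x_1-x_0$ is torsion.

\emph{Reduction at $\lambda$.} By (S3), the divisor $T_\lambda x_0$ reduces to $8\bar x_0$. So $\bar x_1=\bar x_0$; this is the usual congruence between Heegner points. The ramification index of $\lambda$ is $3<7-1$, so reduction is injective on the torsion of $\Jac(S_N)(F)$ \cite[Appendix]{Ka}. Therefore $x_1$ is linearly equivalent to $x_0$, and $S_N$ has genus zero.

\emph{The genus.} Put $D=N\cap G$ and $m=|D|$. Then
$$m\,(2g(S_N)-2)=\frac{|G|}{42}-\sum_{1\ne\tau\in D}\#\Fix(\tau).$$
An element $\tau$ of order $r\in\{2,3,7\}$ has $|N_G(\langle\tau\rangle)|/r$ fixed points on $X$, and other non-trivial elements have none.

If $\fn$ is prime, $D$ is dihedral of order $m=q\pm1$. Its $m/2$ reflections have at most $(q+1)/2$ fixed points each. Its rotations contribute at most $m(\frac12+\frac23+\frac67)$ in total. As $|G|/m\ge q(q-1)/2$, we find
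$$2g(S_N)\ge2+\frac{q(q-1)}{84}-\frac{q+1}4-\frac{85}{42}=\frac{(q+1)(q-23)}{84}>0.$$

If $\fn=(4)$, then $G$ is an extension of $\SL_2(\F_8)$ by $\mathfrak{sl}_2(\F_8)/\F_8$, which is the Frobenius twist of the natural module $\F_8^2$. The group $D$ is dihedral of order $14$, and the centralizer of each of its involutions has order at most $8\cdot8$. The sum is thus at most $7\cdot32+6\cdot2=236$, while $|G|/42=768$. In both cases $g(S_N)>0$, a contradiction.
\end{proof}

\subsection{The curves of genus $14$}
For $q=13$ the curve $S_N$ above does have genus zero, and we use the shadows of Frobenius instead.

\begin{prop}\label{prop:13}
If $\fp$ has norm $13$, then $\nu_3(X(\fp))$ has infinite order.
\end{prop}

The proof ends with the following count.

\begin{lemma}\label{lem:26}
There are no $x_1,x_2,x_3\in\Z/26$ such that the $24$ elements $\pm x_i$, $\pm2x_i$, $\pm x_i\pm x_j$ $(i<j)$ are distinct and non-zero.
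\end{lemma}

\begin{proof}
Such a set is symmetric, so it omits exactly $0$ and $13$. Modulo $13$ it then covers each non-zero residue twice, and so its sums of squares and of fourth powers vanish. With $p_k=\sum x_i^k$, these sums are $18p_2$ and $30p_4+12p_2^2$. Hence $p_2\equiv p_4\equiv0$, and the $x_i^2$ are the three cube roots of a non-zero element of $\F_{13}$. After reordering and changing signs, $(x_1,x_2,x_3)\equiv(y,3y,9y)\pmod{13}$. With cyclic indices, we get $x_{i+1}-x_i\equiv2x_i\pmod{13}$. The two sides are distinct in $\Z/26$, so each $x_{i+1}-x_i$ is odd. But these three differences sum to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:13}]
Let $X$ be one of the two geometric components of $S_1$. Both $2$ and $7$ are non-squares modulo $13$, and the cube of a totally positive generator of the prime above $7$ is $7$ times a square. By (S2), $X$ is defined over a quadratic extension $F'/F$ in which the primes of norms $7$ and $8$ are inert.

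\emph{The action of Frobenius.} Let $r\in\{7,8\}$. Let $\Phi$ be the Frobenius endomorphism of the reduction of $S_1$ at the prime of norm $r$, and let $\bar X$ be the geometric reduction of $X$. The map $\Phi$ commutes with $\widetilde G$. For $\gamma\in\widetilde G\setminus G$, the map $\Phi\gamma$ preserves $\bar X$ and is the Frobenius of an $\F_r$-form of it.

By the Lefschetz formula, $H^1(\bar X,\overline\Q_3)=\rho\otimes W$ with $\dim W=2$, where the character of $\rho$ takes the values $14,-2,-1,1,0,1$ on elements of order $1,2,3,6,7,13$. Thus $\rho$ is irreducible, and it extends to a principal series representation of $\widetilde G=\PGL_2(13)$ induced from a character of order $12$. This extension has trace $\pm\sqrt3$ on elements of order $12$. It restricts to the regular representation of the non-split torus, which is cyclic of order $14$. It is self-dual, and its invariant form is symmetric because that torus fixes exactly one line.

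By Schur's lemma, $\Phi\gamma$ acts as $\rho(\gamma)\otimes\phi$, with $\phi\in\GL(W)$ independent of $\gamma$. The cup product shows that $\det\phi=r$. The trace $a$ of $\phi$ is an algebraic integer with $|a|\le2\sqrt r$. Taking $\gamma$ of order $12$ shows that $\sqrt3\,a\in\Z$. Hence
\begin{equation}\label{eq:a}
a^2=3b^2\le4r\quad\text{for some }b\in\Z.
\end{equation}

\emph{The prime of norm $7$.} Here the Frobenius of $X/F'$ is $\Phi^2=1\otimes\phi^2$. The characteristic polynomial of $\phi^2$ is
$$x^2-(a^2-14)x+49\equiv(x+1)^2\pmod3.$$
So all eigenvalues of Frobenius on $M/3M$ equal $-1$, and $H^1(F',M)$ is torsion-free.

Suppose now that $\nu_3(X)$ is torsion, and hence zero. Choose $e$ with $26e=K_X$. As $g-1=13$ is prime to $3$, Lemma \ref{lem:shadow}(3) gives $\mu_{3,e}=0$ over a finite extension of $F'$. The same then holds for the reduction at a place above $2$.

\emph{The prime of norm $8$.} Let $\sigma\in G$ have order $7$, and let $\gamma\notin G$ be the involution in the torus containing $\sigma$. For $j\in\Z/7$, put $f_j=\Phi\gamma\sigma^j$. Each $f_j$ has trace zero, so it has nine fixed points on $\bar X$. These are permuted by $\sigma$, which has exactly two fixed points. So they consist of those two points and one free orbit. Let $y_j$ be the image of this orbit in $X'=\bar X/\langle\sigma\rangle$. The seven points $y_j$ are distinct, because a point fixed by two of the $f_j$ is fixed by $\sigma$.

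The space $\rho^\sigma$ has dimension $2$, so $X'$ has genus $2$. All the $f_j$ induce the same $\F_8$-structure on $X'$, and the $y_j$ are rational for it. Since $\gamma$ has eigenvalues $1$ and $-1$ on $\rho^\sigma$, \eqref{eq:a} gives
$$\#\Jac(X')(\F_8)=(9-a)(9+a)\in\{81,78,69,54\}.$$
The subgroup $\Pi$ of points of order prime to $3$ thus has order $1$, $26$, $23$ or $2$.

The classes $f_{j*}K_{\bar X}$ and $f_j^*K_{\bar X}$ do not depend on $j$. Hence
$$13\big(b_e(f_j)-b_e(f_0)\big)=26\big(\Fix(f_j)-\Fix(f_0)\big).$$
By Lemma \ref{lem:shadow}(2), this point has order prime to $3$. Its image in $\Jac(X')$ is $182(y_j-y_0)$, so $x_j:=y_j-y_0$ lies in $\Pi$.

An involution of $G$ inverting $\sigma$ has trace $-2$ on $\rho^\sigma$, so it induces the hyperelliptic involution of $X'$. It commutes with $\gamma$, and therefore sends $y_j$ to $y_{-j}$. Thus $2y_0=K_{X'}$ and $x_{-j}=-x_j$. On a curve of genus $2$, a non-canonical class of degree $2$ contains only one effective divisor. So the $24$ classes
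$$x_i+x_j=y_i+y_j-K_{X'},\qquad 0\le i\le j\le6,\quad i+j\not\equiv0\pmod 7,$$
are distinct and non-zero. This forces $\Pi\cong\Z/26$, contrary to Lemma \ref{lem:26}.
\end{proof}

\subsection{General congruence subgroups}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The statements about $J_\ell$ and $\nu_\ell$ follow from Propositions \ref{prop:large} and \ref{prop:13}. The curve $C=X(2)$ has torsion Ceresa cycle by \cite{QZ}.

Now let $X$ be a congruence Hurwitz curve, uniformized by $\Gamma$, with some $Z_e$ torsion. Pushing forward, we see that every curve dominated by $X$ has a torsion Ceresa cycle, and hence torsion classes $\nu_\ell$. By the two propositions and the known case of the Klein quartic \cite[\S1.3]{LS}, $X$ dominates neither $X(4)$ nor any $X(\fp)$ with $\fp\ne(2)$.

The group $\Delta/\Gamma$ is generated by the images $G_\fp$ of the groups $\SL_2(\OO_{F,\fp})$. These images are perfect and commute with one another. If $G_\fp\ne1$, the quotient of $\Delta/\Gamma$ by the other images is $G_\fp$ modulo a central subgroup. This is non-trivial and perfect, so it maps onto $\PSL_2(\OO_F/\fp)$, and $X$ dominates $X(\fp)$. Hence $\Delta/\Gamma=\SL_2(\OO_{F,2})/L$, where $L$ is an open normal subgroup contained in the first congruence subgroup $K_1$.

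The Frattini subgroup of $K_1$ is the second congruence subgroup $K_2$. Indeed, the third one is generated by squares of elements of $K_2$, and modulo it $K_2$ is generated by squares and commutators of elementary matrices in $K_1$. The module $K_1/K_2=\mathfrak{sl}_2(\F_8)$ has no coinvariants, and its quotient by the scalars is irreducible over $\F_2$. So the scalars form its unique maximal submodule. If $L\ne K_1$, then $L$ therefore consists of matrices which are scalar modulo $4$, and $X$ dominates $X(4)$. We conclude that $L=K_1$ and $X=C$.
\end{proof}

\end{document}
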